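\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Rm}{{\mathcal R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Almost nonnegative curvature operator]{Almost nonnegative curvature operator and nonzero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost nonnegativity of the curvature operator passes from a manifold to the sphere bundles and the projective bundle of any sum of complex line bundles over it. In every even dimension from four on, this gives simply connected manifolds of nonzero Euler characteristic that have almost nonnegative curvature operator but admit no metric with nonnegative curvature operator. One of them is $\C P^2 \# \overline{\C P^2}$. In contrast, $\C P^2 \# \C P^2$ does not have almost nonnegative curvature operator.
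\end{abstract}

\maketitle

\section{Introduction} \label{section1}

A closed connected manifold has {\em almost nonnegative curvature operator}, or is {\em ANCO}, if for every $\delta > 0$ it carries a Riemannian metric with $\diam \le 1$ whose curvature operator satisfies $\Rm \ge - \delta$. The case $\delta = 0$ is understood: a closed simply connected manifold with $\Rm \ge 0$ is diffeomorphic to a symmetric space \cite{BW,CY}. One would like to know how far this classification is stable.

Bamler, Cabezas-Rivas and Wilking proved that it is stable when there is no collapse. If $M^n$ has $\diam \le 1$, volume at least $v$ and $\Rm \ge - \delta(n,v)$, then it admits a metric with $\Rm \ge 0$ \cite{BCW}. Some such hypothesis is needed. Principal torus bundles over ANCO manifolds are ANCO, and Herrmann, Sebastian and Tuschmann used this to find simply connected ANCO manifolds that have no metric with $\Rm \ge 0$ \cite{HST}; see also \cite[Remark 3]{Lott}.

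As far as we know, all previous simply connected examples of this kind come from principal torus bundles. They have free circle actions, so their Euler characteristics and Pontryagin numbers vanish, and none of them is four-dimensional. There is a reason for this pattern. If $\chi(M) \neq 0$ then a two-sided curvature bound gives a lower volume bound, by the Chern-Gauss-Bonnet theorem, and \cite{BCW} applies. The characteristic numbers of ANCO manifolds have been studied from the side of obstructions \cite{Cai,HZ}, but to our knowledge the following problem has remained open.

\begin{problem}
Does every simply connected ANCO manifold with nonzero Euler characteristic admit a metric with nonnegative curvature operator? In particular, does every simply connected ANCO four-manifold admit one?
\end{problem}

We show that the answer is no in every even dimension $n \ge 4$. The examples come from a new construction. For a vector bundle $E$, let $S(E)$ denote its sphere bundle and, if $E$ is complex, let $P(E)$ denote its bundle of complex lines.

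\begin{theorem} \label{thm1}
Let $B$ be an ANCO manifold and let $E = L_1 \oplus \ldots \oplus L_k$ be a sum of complex line bundles over $B$. Then $S(E)$, $S(E \oplus \R)$ and $P(E)$ are ANCO.
\end{theorem}

A {\em generalized Bott manifold} is one obtained from a point by repeatedly passing from $B$ to such a $P(E)$.

\begin{corollary} \label{cor1}
Every generalized Bott manifold is ANCO. In particular, $\C P^m \# \overline{\C P^m}$ is ANCO for all $m \ge 2$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm1} inductively. The connected sum is the bundle $P(\C \oplus {\mathcal O}(1))$ over $\C P^{m-1}$.
\end{proof}

Each dimension has only finitely many compact simply connected symmetric spaces, up to diffeomorphism. The next two theorems show that no such finiteness holds for ANCO manifolds with $\chi \neq 0$.

\begin{theorem} \label{thm2}
Let $n$ be even. Among the simply connected ANCO $n$-manifolds with positive Euler characteristic,
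\begin{enumerate}
\item If $n \ge 4$, there is one that is not homotopy equivalent to any closed manifold with nonnegative curvature operator.
\item If $n \ge 6$, there are infinitely many homotopy types.
\item If $n \ge 8$, there are infinitely many rational cohomology rings.
\item If $n \ge 10$, there are infinitely many pairwise nonhomeomorphic manifolds that are homotopy equivalent to $\C P^2 \times S^{n-4}$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm3}
A rational linear combination of Pontryagin numbers is bounded on the simply connected oriented ANCO manifolds of dimension $4m$ if and only if it is a multiple of the signature.
\end{theorem}

Kotschick proved the analog of Theorem \ref{thm3} for nonnegative sectional curvature \cite{K2}. Indeed, the manifolds in Theorems \ref{thm2} and \ref{thm3} are of a type that is familiar in that subject \cite{Belegradek,Cheeger,Dessai}, and what is new is the bound on the curvature operator. This bound cannot be achieved on all simply connected manifolds of nonnegative sectional curvature.

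\begin{theorem} \label{thm4}
There is some $\delta > 0$ such that no closed connected oriented Riemannian four-manifold with $\diam \le 1$ and $\Rm \ge - \delta$ has $\chi > 0$ and $b^+ = 2$.
\end{theorem}

The closed simply connected four-manifolds known to have nonnegative sectional curvature are $S^4$, $\C P^2$, $S^2 \times S^2$ and Cheeger's examples $\C P^2 \# \overline{\C P^2}$ and $\C P^2 \# \C P^2$ \cite{Cheeger,Wilking}. By Corollary \ref{cor1} and Theorem \ref{thm4}, the first four are ANCO and the last one is not. We do not prove that there are no other simply connected ANCO four-manifolds; see Remark \ref{remark1}.

The proof of Theorem \ref{thm1} is based on Lott's approach to collapsing with a lower bound on the curvature operator \cite{Lott}. One collapses along torus orbits and along fibers with $\Rm \ge 0$, and isolates the harmful terms in the curvature tensor. Such a term can be absorbed by the vertical curvature operator \cite[Section 6]{Lott}, or handled by rescaling the transverse directions \cite[Section 7]{Lott}. In \cite{Lott} the torus is never allowed to act in the fiber directions. Here it acts along the fibers and may have fixed points. The harmful term is then the vertical derivative of the $A$-tensor. It does not affect sectional curvatures to leading order \cite[Section 2]{FY}, but it is the term that causes trouble for nonabelian principal bundles in \cite[Example 5]{Lott}. At a fixed point, no choice of fiber metric makes it small.

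This term occurs in two blocks of the curvature operator, and we use one of the two devices for each. We build the fiber from thin copies of Hamilton's cigar \cite{Hamilton}, which confines the term to a region where the fiber is very positively curved. We then multiply the metric of the base by a function on the fiber, in the manner of Calabi's ansatz \cite{Calabi}. The function is $C^1$-close to one, but in that region its Hessian is large enough to dominate the term.

Section \ref{section2} fixes conventions. Sections \ref{section3} and \ref{section4} contain the curvature formulas and the fiber metrics, which are combined in Section \ref{section5}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{section6}, and Theorem \ref{thm4} in Section \ref{section7}.

\section{The curvature operator} \label{section2}

This section records our conventions and the standard facts that we use. We write
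\begin{equation} \label{2.1}
R(X,Y,Z,W) = \langle \nabla_X \nabla_Y W - \nabla_Y \nabla_X W - \nabla_{[X,Y]} W, Z \rangle.
\end{equation}
The curvature operator is the symmetric form on bivectors given by $\Rm(X \wedge Y, Z \wedge W) = R(X,Y,Z,W)$, and $\Rm(\Phi)$ means $\Rm(\Phi,\Phi)$. If $\{e_i\}$ is orthonormal then so is $\{e_i \wedge e_j\}_{i<j}$. The inequality $\Rm \ge - \delta$ means that $\Rm(\Phi) \ge - \delta |\Phi|^2$ for all $\Phi$. A product of ANCO manifolds is ANCO.

If $X$ is a Killing field, we regard $\nabla X$ as the two-form
\[
\nabla X(u \wedge v) = \langle \nabla_u X, v \rangle.
\]

\begin{lemma} \label{lem1}
Let $S$ be a nonnegative symmetric bilinear form on a Euclidean vector space $H$.
\begin{enumerate}
\item The tensor
\[
G_S(x,y,z,t) = S(x,z) S(y,t) - S(x,t) S(y,z)
\]
defines a nonnegative form on $\Lambda^2 H$.
\item Suppose that $S$ is invariant under an orthogonal complex structure $J$, and put $\sigma(x,y) = S(Jx,y)$. Then the tensor
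\begin{align*}
G^\C_S(x,y,z,t) = \: & G_S(x,y,z,t) + 2 \sigma(x,y) \sigma(z,t) \\
& + \sigma(x,z) \sigma(y,t) - \sigma(x,t) \sigma(y,z)
\end{align*}
defines a nonnegative form on $\Lambda^2 H$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $S$ is the inner product, these are the curvature tensors of the unit sphere and of the Fubini-Study metric. Both have nonnegative curvature operator. In general, they are the pullbacks of those two tensors by the nonnegative square root of $S$, which in the second case commutes with $J$.
\end{proof}

The remaining facts are needed only in Section \ref{section7}. On a closed Riemannian manifold, let $dm$ be the volume measure normalized to have mass one. At each point, let $\{\Xi_\nu\}$ be an orthonormal basis of eigenvectors of $\Rm$, with eigenvalues $\lambda_\nu$. Each $\Xi_\nu$ is a skew endomorphism of the tangent space, and so acts on forms as a derivation. The Bochner formula, as written by Poor \cite{Poor}, is
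\begin{equation} \label{2.2}
\int \left( |d\omega|^2 + |d^* \omega|^2 \right) dm = \int \Big( |\nabla \omega|^2 + \sum_\nu \lambda_\nu |\Xi_\nu \omega|^2 \Big) dm.
\end{equation}
If the manifold is connected and $n$-dimensional, with $\diam \le 1$ and $\Rm \ge -1$, then every function $f$ of mean zero satisfies
\begin{equation} \label{2.3}
\int f^2 \, dm \le C(n) \int |df|^2 \, dm,
\end{equation}
and every eigenform $\omega$ of the Hodge Laplacian with eigenvalue at most one satisfies
\begin{equation} \label{2.4}
\sup |\omega|^2 \le C(n) \int |\omega|^2 \, dm.
\end{equation}
For these estimates, which go back to Gallot, Li and Yau, see \cite{Berard} and \cite[Chapters 7 and 9]{Petersen}.

\section{Warped associated bundles} \label{section3}

Here we compute the curvature of a connection metric whose base has been rescaled by a function on the fiber. When the function is constant, the result is contained in \cite[Chapter 9]{Besse} and \cite[(4.7)]{Lott}.

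Let $T$ be a torus, and fix a norm on its Lie algebra ${\mathfrak t}$. Let $P$ be a principal $T$-bundle with connection over a closed Riemannian manifold $(B, g_B)$. Suppose that $T$ acts isometrically on a closed Riemannian manifold $(Z, g_Z)$, and put $M = P \times_T Z$.

A $T$-invariant tensor field on $Z$ defines a vertical tensor field on $M$, which is preserved by the flows of horizontal lifts of vector fields on $B$. Since $T$ is abelian, this applies to the Killing field $\xi^\#$ generated by any $\xi \in {\mathfrak t}$. We use the same letter for a vector field on $B$ and for its horizontal lift. The vertical part of the bracket of two such lifts is
\[
F(x,y) = \Omega(x,y)^\#,
\]
where $\Omega$ is a ${\mathfrak t}$-valued two-form on $B$. Up to sign, $\Omega$ is the curvature of the connection.

Given a positive $T$-invariant function $h$ on $Z$, consider the metric
\begin{equation} \label{3.1}
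g = g_Z \oplus h^2 g_B
\end{equation}
on $M$, for which the vertical and horizontal spaces are orthogonal. Let $\{e_a\}$ be a local $g_B$-orthonormal frame. Put $F_{ab} = F(e_a,e_b)$ and
\[
N_{ab} = \tfrac12 F_{ab} - \delta_{ab} \, h \nabla h.
\]

\begin{lemma} \label{lem2}
For vertical vectors $u,v,u',v'$, the curvature tensor of $g$ satisfies
\begin{align}
R(u,v,u',v') = \: & R_Z(u,v,u',v'), \qquad R(u,v,u',e_a) = 0, \label{3.2} \\
R(u,e_a,v,e_b) = \: & \langle \nabla_u N_{ab}, v \rangle + h^{-2} \sum_c \langle N_{bc}, u \rangle \langle N_{ac}, v \rangle, \label{3.3} \\
R(u,v,e_a,e_b) = \: & R(u,e_a,v,e_b) - R(v,e_a,u,e_b), \label{3.4} \\
R(e_a,e_b,u,e_c) = \: & \tfrac12 \big\langle \big( (\nabla^B_a \Omega)_{bc} - (\nabla^B_b \Omega)_{ac} \big)^\#, u \big\rangle, \label{3.5} \\
R(e_a,e_b,e_d,e_c) = \: & h^2 R_B(e_a,e_b,e_d,e_c) - \langle N_{bc}, N_{ad} \rangle \label{3.6} \\
& + \langle N_{ac}, N_{bd} \rangle + \langle F_{ab}, N_{cd} \rangle. \notag
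\end{align}
\end{lemma}
\begin{proof}
The horizontal lifts preserve $g_Z$ and $h$, and $[e_a,u]$ is vertical for any vertical field $u$. Hence the Koszul formula gives
\begin{align*}
\nabla_u v & = \nabla^Z_u v, & \nabla_{e_a} e_b & = \nabla^B_{e_a} e_b + N_{ab}, \\
\nabla_u e_a & = - h^{-2} \sum_c \langle N_{ac}, u \rangle e_c, & \nabla_{e_a} u & = [e_a,u] + \nabla_u e_a.
\end{align*}
In particular, the fibers are totally geodesic, which proves (\ref{3.2}).

The vertical part of $\nabla_u \nabla_{e_a} e_b$ is $\nabla_u N_{ab}$. The vertical part of $\nabla_{e_a} \nabla_u e_b$ is $- h^{-2} \sum_c \langle N_{bc}, u \rangle N_{ac}$, and $\nabla_{[u,e_a]} e_b$ is horizontal. This proves (\ref{3.3}). Equation (\ref{3.4}) is the first Bianchi identity.

For the last two equations, we can assume that $\nabla^B e_a = 0$ at the point of $B$ in question. Over that point, $[e_a,e_b] = F_{ab}$ and $[e_a, N_{bc}] = \frac12 (\nabla^B_a \Omega)_{bc}^\#$. Therefore
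\[
\nabla_{e_a} \nabla_{e_b} e_c = \nabla^B_{e_a} \nabla^B_{e_b} e_c + \tfrac12 (\nabla^B_a \Omega)_{bc}^\# + \nabla_{N_{bc}} e_a.
\]
Antisymmetrize in $a$ and $b$, and subtract $\nabla_{F_{ab}} e_c$. Taking inner products with $u$ and $e_d$ gives (\ref{3.5}) and (\ref{3.6}).
\end{proof}

Any bivector on $M$ can be written as
\begin{equation} \label{3.7}
\Phi = \phi + \sum_a u_a \wedge e_a + \psi, \qquad \psi = \sum_{a<b} \psi_{ab} \, e_a \wedge e_b,
\end{equation}
where $\phi$ is a vertical bivector and the $u_a$ are vertical vectors. With $|\psi|_B^2 = \sum_{a<b} \psi_{ab}^2$, we have
\begin{equation} \label{3.8}
|\Phi|^2 = |\phi|^2 + h^2 \sum_a |u_a|^2 + h^4 |\psi|_B^2.
\end{equation}

\begin{lemma} \label{lem3}
Let $\eta \in (0,1]$. Suppose that $\frac12 \le h \le 2$, $|dh| \le \eta$ and $|\xi^\#| \le \eta |\xi|$ for all $\xi \in {\mathfrak t}$. Then
\begin{align} \label{3.9}
\Rm(\Phi) \ge \: & \Rm_Z(\phi) + 2 \sum_{a<b} \psi_{ab} \, \nabla F_{ab}(\phi) \\
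& + \sum_{a<b} \nabla F_{ab}(u_a \wedge u_b) - h \sum_a \Hess h (u_a,u_a) \notag \\
& + h^2 \Rm_B(\psi) - C_0 \eta |\Phi|^2, \notag
\end{align}
where $\nabla F_{ab}$ and $\Hess h$ are computed on $Z$. The constant $C_0$ depends only on the dimensions and on the $C^1$-norm of $\Omega$ with respect to $g_B$.
\end{lemma}
\begin{proof}
The vectors $F_{ab}$ and $N_{ab}$ are $O(\eta)$. For unit vectors $u$ and $v$, equation (\ref{3.3}) gives
\[
R(u,e_a,v,e_b) = \tfrac12 \nabla F_{ab}(u \wedge v) - \delta_{ab} \, h \Hess h(u,v) + O(\eta^2).
\]
Then (\ref{3.4}) gives $R(u,v,e_a,e_b) = \nabla F_{ab}(u \wedge v) + O(\eta^2)$. The right-hand side of (\ref{3.5}) is $O(\eta)$, and that of (\ref{3.6}) is $h^2 R_B + O(\eta^2)$. Now expand $\Rm(\Phi)$ using (\ref{3.2}), (\ref{3.7}) and (\ref{3.8}).
\end{proof}

\begin{example} \label{example1}
The function $h$ cannot be omitted. Let $P$ be the Hopf bundle over $B = S^2$ and let $T = \R/2\pi\Z$ rotate $Z = S^2$, so that $M = \C P^2 \# \overline{\C P^2}$. Take $h = 1$. At a pole of $Z$, the field $F_{12}$ vanishes, and $\nabla F_{12}$ is $\pm \Omega_{12}$ times the area form, whatever $g_Z$ is. Let $u_1,u_2$ be a suitably oriented orthonormal basis there. By (\ref{3.3}),
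\[
\Rm(u_1 \wedge e_1 + u_2 \wedge e_2) = - |\Omega_{12}|.
\]
As $|\int_B \Omega| = 2\pi$, the curvature operator somewhere has an eigenvalue at most $- \pi/\operatorname{area}(B)$. If $\diam(M) \le 1$ and $\Rm \ge -1$ then $B$ has diameter at most one and curvature at least $-1$, so its area is bounded. Thus such connection metrics cannot show that $M$ is ANCO.
\end{example}

\section{Collapsing the fiber} \label{section4}

We now construct metrics on spheres and complex projective spaces for which the first two lines of (\ref{3.9}) can be controlled.

\begin{proposition} \label{prop1}
Let $Z$ be $S^{2k-1} \subset \C^k$, $S^{2k} \subset \C^k \oplus \R$ or $\C P^{k-1}$, with the standard action of $T = T^k$. There is a constant $C = C(k)$ with the following property. For each $\epsilon \in (0,1]$, there are a metric $g_Z$, a smooth function $w$ and a nonnegative symmetric two-tensor $q$ on $Z$, all $T$-invariant, such that for all $\xi \in {\mathfrak t}$,
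\begin{enumerate}
\item $\Rm_Z \ge 0$ and $\diam(Z) \le C$.
\item $|\xi^\#| \le C \epsilon |\xi|$ and $|w| + |dw| \le C \epsilon$.
\item $|\nabla \xi^\#(\phi)| \le C \epsilon |\xi| \, \Rm_Z(\phi)^{1/2}$ for all bivectors $\phi$.
\item $|\nabla \xi^\#(u \wedge v)| \le C |\xi| \left( q(u,u) + q(v,v) \right)$ for all vectors $u$ and $v$.
\item $\Hess w \ge q - C \epsilon \, g_Z$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. It is enough to check the inequalities when $\xi$ is one of the $k$ standard generators of ${\mathfrak t}$.

\subsection{Products of cigars} \label{subsection4.1}

Give $\C$ the cigar metric $dr^2 + f(r)^2 d\theta^2$, where $f(r) = \epsilon \tanh(r/\epsilon)$. Its Gauss curvature is $-f''/f = 2 f'/\epsilon^2$. The function $\epsilon^2 \log \cosh(r/\epsilon)$ has radial derivative $f$. Hence its Hessian is $f'$ times the metric, and the complex structure takes its gradient to $\partial_\theta$.

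Let $W$ be the product of $k$ such cigars. On the $j$th factor, denote the metric, the area form and the rotation field by $g_j$, $\omega_j$ and $X_j$. Put
\[
\mu_j = \epsilon^2 \log \cosh(r_j/\epsilon), \qquad t_j = \mu_j/\epsilon, \qquad \rho_j = f'(r_j) = e^{-2t_j/\epsilon}.
\]
With $q_j = \Hess \mu_j$, we have
\begin{equation} \label{4.1}
q_j = \rho_j g_j, \qquad \nabla X_j = \rho_j \omega_j, \qquad |X_j|^2 = |\nabla \mu_j|^2 = \epsilon^2 (1 - \rho_j).
\end{equation}
When $Z = S^{2k}$, we include in $W$ one more factor $(\R, g_0 = ds^2)$, and put
\[
\mu_0 = \epsilon s^2, \qquad t_0 = s^2, \qquad q_0 = \Hess \mu_0 = 2 \epsilon g_0.
\]
Then $|\nabla \mu_0|^2 = 4 \epsilon^2 t_0$. Sums without an indicated range will run over all factors of $W$. Put $\mu = \sum \mu_j$ and $q = \sum q_j = \Hess \mu$.

The curvature operator of $W$ is $\Rm_W(\phi) = 2 \epsilon^{-2} \sum_{j=1}^k \rho_j \, \omega_j(\phi)^2$. Since $0 < \rho_j \le 1$, for $1 \le j \le k$ we obtain
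\begin{equation} \label{4.2}
|\rho_j \omega_j(\phi)| \le \epsilon \, \Rm_W(\phi)^{1/2}, \qquad |\rho_j \omega_j(u \wedge v)| \le q(u,u) + q(v,v).
\end{equation}

\subsection{Spheres} \label{subsection4.2}

Put
\[
\Sigma = \mu^{-1}(\epsilon) = \Big\{ \sum t_j = 1 \Big\} \subset W.
\]
The map $r_j e^{i\theta_j} \mapsto \sqrt{t_j} \, e^{i\theta_j}$ is a rotation-equivariant diffeomorphism of $\C$. Thus $\Sigma$ is $T$-equivariantly diffeomorphic to the unit sphere of $\C^k$ or of $\C^k \oplus \R$. We give it the induced metric and the restriction of $q$.

For $t \in [0,1]$, we have $1 - e^{-2t/\epsilon} \ge 1 - e^{-2t} \ge t/2$ and $t e^{-2t/\epsilon} \le \epsilon$. It follows that along $\Sigma$, for every $j$,
\begin{equation} \label{4.3}
\tfrac12 \epsilon^2 t_j \le |\nabla \mu_j|^2 \le 4 \epsilon^2, \qquad t_j q_j \le 2 \epsilon g_j.
\end{equation}
In particular, $\nabla \mu$ does not vanish on $\Sigma$. The second fundamental form of $\Sigma$ is the restriction of $S = q/|\nabla \mu|$, which is nonnegative. The Gauss equation reads $R_\Sigma = R_W + G_S$, so by Lemma \ref{lem1},
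\begin{equation} \label{4.4}
\Rm_\Sigma(\phi) \ge \Rm_W(\phi) \ge 0.
\end{equation}

To bound the diameter, start at any point of $\Sigma$ and move $(t_j)$ linearly to the vertex $t_1 = 1$, keeping the angles $\theta_j$ and the sign of $s$ fixed. Each $r_j$, and $s$, is monotonic along this path. Since $r_j \le t_j + \epsilon \log 2 \le 2$ and $|s| \le 1$, the path has length at most $2k+1$. It ends on a fixed circle of length at most $2\pi$. This proves (1).

The fields $X_j$ are tangent to $\Sigma$ and have length at most $\epsilon$. The two-form $\nabla X_j$ on $\Sigma$ is the restriction of $\rho_j \omega_j$. Hence (3) and (4) follow from (\ref{4.2}) and (\ref{4.4}).

It remains to define $w$. Put $a_j = |\nabla \mu_j|^2/|\nabla \mu|^2 \in [0,1]$. As $\langle \nabla \mu_j, \nabla \mu \rangle = |\nabla \mu_j|^2$, the intrinsic Hessian of $\mu_j$ on $\Sigma$ is
\begin{equation} \label{4.5}
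\Hess_\Sigma \mu_j = q_j - a_j q.
\end{equation}
There are at most $k+1$ factors, so (\ref{4.3}) gives $a_j \ge t_j/(8(k+1))$. Therefore
\begin{equation} \label{4.6}
\sum a_j t_j \ge \frac{1}{8(k+1)} \sum t_j^2 \ge c, \qquad \text{where } c = \frac{1}{8(k+1)^2}.
\end{equation}
Define
\[
w = - \frac{\epsilon}{2c} \sum t_j^2 = - \frac{1}{2 c \epsilon} \sum \mu_j^2.
\]
Then $dw = - c^{-1} \sum t_j \, d\mu_j$, so $|w| + |dw| \le 3 \epsilon/c$ on $\Sigma$. This completes the proof of (2). Finally, (\ref{4.3}), (\ref{4.5}) and (\ref{4.6}) give
\begin{align*}
\Hess_\Sigma w & = \frac{1}{c} \Big( \sum a_j t_j \Big) q - \frac{1}{c} \sum t_j q_j - \frac{1}{c \epsilon} \sum d\mu_j \otimes d\mu_j \\
& \ge q - \frac{6 \epsilon}{c} \, g_\Sigma,
\end{align*}
which is (5).

\subsection{Projective spaces} \label{subsection4.3}

We can assume that $k \ge 2$. Take $W$ without the $\R$-factor, and let $J$ be its complex structure. The field $X = \sum X_j = J \nabla \mu$ generates a free circle action on $\Sigma$. Give $Z = \Sigma/S^1 = \C P^{k-1}$ the quotient metric. Its tangent spaces are identified with the spaces $H = \{\nabla \mu, J \nabla \mu\}^\perp$, which are $J$-invariant.

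The function $w$ and the tensor $q|_H$ descend to $Z$. The Hessian of a function on $Z$ is the restriction to $H$ of the Hessian of its pullback to $\Sigma$. Thus (2), (5) and the diameter bound are inherited from $\Sigma$.

The form $S$ is $J$-invariant. If $x$ and $y$ are sections of $H$ then (\ref{4.1}) gives
\[
\Big\langle \nabla_x y, \frac{X}{|X|} \Big\rangle = - \frac{\langle \nabla_x X, y \rangle}{|\nabla \mu|} = - S(Jx,y).
\]
This is the $A$-tensor of $\Sigma \rightarrow Z$. O'Neill's formula \cite[Theorem 9.28]{Besse} and the Gauss equation now show that
\[
R_Z = R_W + G^\C_S \qquad \text{on } H.
\]
By Lemma \ref{lem1}, we have $\Rm_Z(\phi) \ge \Rm_W(\phi) \ge 0$ for $\phi \in \Lambda^2 H$. This proves (1).

Let $\overline{X}_j$ be the Killing field on $Z$ induced by $X_j$. Its horizontal lift is $X_j - a_j X$. Since $X$ is orthogonal to $H$, for $u,v \in H$ we get
\[
\nabla \overline{X}_j(u \wedge v) = \langle \nabla_u (X_j - a_j X), v \rangle = \sum_{l=1}^k (\delta_{jl} - a_j) \, \rho_l \, \omega_l(u \wedge v).
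\]
The coefficients $\delta_{jl} - a_j$ lie in $[-1,1]$, so (3) and (4) again follow from (\ref{4.2}). This proves Proposition \ref{prop1}. \qed

\section{Metrics on the total space} \label{section5}

The results of the last two sections combine to prove Theorem \ref{thm1}. Let $P$ be the fiber product of the unit circle bundles of $L_1, \ldots, L_k$, and choose a connection on it. Each of $S(E)$, $S(E \oplus \R)$ and $P(E)$ has the form $M = P \times_T Z$, with $Z$ as in Proposition \ref{prop1}.

Given $\delta > 0$, fix a metric $g_B$ with $\diam(B) \le 1$ and $\Rm_B \ge - \delta$. For $\epsilon \in (0,1]$, let $g_Z$, $w$ and $q$ be given by Proposition \ref{prop1}. The constants $C_1$ and $C_2$ below depend on $k$, $g_B$ and $\Omega$, but not on $\epsilon$.

By Proposition \ref{prop1}.(3),
\[
\Big| \sum_{a<b} \psi_{ab} \, \nabla F_{ab}(\phi) \Big| \le C_1 \epsilon \, |\psi|_B \, \Rm_Z(\phi)^{1/2}.
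\]
Completing the square, as in \cite[(6.3)]{Lott}, we obtain
\begin{equation} \label{5.1}
\Rm_Z(\phi) + 2 \sum_{a<b} \psi_{ab} \, \nabla F_{ab}(\phi) \ge - C_1^2 \epsilon^2 |\psi|_B^2.
\end{equation}
By Proposition \ref{prop1}.(4),
\begin{equation} \label{5.2}
\sum_{a<b} \nabla F_{ab}(u_a \wedge u_b) \ge - C_2 \sum_a q(u_a,u_a).
\end{equation}
Put
\[
h = 1 - 2 C_2 w, \qquad \eta = C (1 + 2C_2) \epsilon,
\]
and let $g$ be the metric (\ref{3.1}). If $\epsilon$ is small then Proposition \ref{prop1}.(2) shows that the hypotheses of Lemma \ref{lem3} hold. Since $\frac12 \le h \le 2$ and $q \ge 0$, Proposition \ref{prop1}.(5) gives
\begin{equation} \label{5.3}
- h \Hess h = 2 C_2 h \Hess w \ge C_2 \, q - 4 C C_2 \epsilon \, g_Z.
\end{equation}

Substitute (\ref{5.1})-(\ref{5.3}) into (\ref{3.9}). The terms involving $q$ cancel, leaving
\[
\Rm(\Phi) \ge - \left( \delta h^2 + C_1^2 \epsilon^2 \right) |\psi|_B^2 - 4 C C_2 \epsilon \sum_a |u_a|^2 - C_0 \eta |\Phi|^2.
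\]
By (\ref{3.8}), it follows that
\[
\Rm \ge - \left( 4 \delta + 16 C_1^2 \epsilon^2 + 16 C C_2 \epsilon + C_0 \eta \right).
\]
Thus $\Rm \ge - 5 \delta$ once $\epsilon$ is small enough.

Any two points of $M$ are joined by the horizontal lift of a minimizing geodesic of $B$, followed by a path in a fiber. Hence $\diam(M,g) \le 2 + C(k)$. This bound does not depend on $\delta$. After rescaling $g$ we have $\diam \le 1$ and $\Rm \ge - 5 (2 + C(k))^2 \delta$. As $\delta$ was arbitrary, $M$ is ANCO. \qed

\section{Topology of the examples} \label{section6}

Given Theorem \ref{thm1}, Theorems \ref{thm2} and \ref{thm3} reduce to computations with characteristic classes. If $x_j = c_1(L_j)$ then
\begin{equation} \label{6.1}
H^*(P(E);\Z) = H^*(B;\Z)[y] \Big/ \prod_j (y + x_j),
\end{equation}
where $y$ is the first Chern class of the dual of the tautological line bundle. The rational Pontryagin class of $P(E)$ is $p(B) \prod_j (1 + (y+x_j)^2)$.

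\subsection{Homotopy and homeomorphism types} \label{subsection6.1}

We prove Theorem \ref{thm2}. Write $n = 2m$. All of the manifolds below are ANCO by Theorem \ref{thm1}. They are simply connected and have positive Euler characteristic, because the same is true of their bases and fibers. We put $x = c_1({\mathcal O}(1))$ and let $a$ range over the positive integers.

For part (2), take $P(\C \oplus {\mathcal O}(a))$ over $\C P^{m-1}$, with $m \ge 3$. By (\ref{6.1}), the kernel of the integral cup product $\operatorname{Sym}^2 H^2 \rightarrow H^4$ is generated by $y^2 + axy$. The discriminant $a^2$ of this binary form does not depend on the choice of generator or on the basis of $H^2$. Hence different values of $a$ give different homotopy types.

Part (1) follows when $n \ge 6$, since only finitely many of these homotopy types can contain a symmetric space. The compact simply connected symmetric spaces of dimension four are $S^4$, $\C P^2$ and $S^2 \times S^2$. None of them has the intersection form of $\C P^2 \# \overline{\C P^2}$, which settles the case $n = 4$.

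For part (3), take $P(\C \oplus {\mathcal O}(1) \oplus {\mathcal O}(a))$ over $\C P^{m-2}$, with $m \ge 4$. In dimension eight, bundles of this kind were used by Dessai \cite[Proposition 5.2]{Dessai}. Let $A_a$ be the rational cohomology ring. With $z = y + (1+a)x/3$, we have
\[
A_a = \Q[x,z]/(x^{m-1}, \: z^3 + \alpha_a x^2 z + \beta_a x^3), \qquad \alpha_a = - \tfrac13 (a^2 - a + 1),
\]
for some $\beta_a \in \Q$. Modulo $x^3$, every cubic relation is a multiple of $z^3 + \alpha_a x^2 z$. An isomorphism $A_a \rightarrow A_b$ that takes $\Q x$ to $\Q x$ must therefore take $\Q z$ to $\Q z$, and then $\alpha_a/\alpha_b$ is a rational square.

The ring $A_a$ is nonzero in degree $2m-2$, where it is spanned by the $(m-1)$st powers of elements of degree two. Hence only finitely many lines of degree two consist of elements whose $(m-1)$st power vanishes, and $\Q x$ is one of them. If the rings $A_a$ fell into finitely many isomorphism classes, the numbers $\alpha_a$ would thus fall into finitely many square classes. However, for each prime $p \equiv 1 \pmod 3$, the polynomial $a^2 - a + 1$ has a simple root modulo $p$, so it takes a value that is divisible by $p$ exactly once. This proves (3).

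For part (4), we use the finiteness of the $J$-group in the same way as \cite{Belegradek}. Let $m \ge 5$ and put
\[
M_a = S({\mathcal O}(a) \oplus \C^{m-3} \oplus \R),
\]
an $S^{n-4}$-bundle over $\C P^2$. The group $\widetilde{KO}(\C P^2)$ is infinite cyclic and is detected by $p_1$, so the class of ${\mathcal O}(a)$ is $a^2$ times the class of ${\mathcal O}(1)$. The group of stable fiber homotopy types of sphere bundles over a finite complex is finite \cite{Atiyah}. If $a$ is a multiple of its order for $\C P^2$, then the bundle $M_a$ is stably fiber homotopy trivial. As $n - 4 \ge 6$, we are in the stable range, so $M_a$ is homotopy equivalent to $\C P^2 \times S^{n-4}$.

On the other hand, $x$ generates $H^2(M_a;\Z)$ and $p_1(M_a) = (3 + a^2) x^2$. Rational Pontryagin classes are topological invariants \cite{Novikov}, so the $M_a$ are pairwise nonhomeomorphic. \qed

\subsection{Pontryagin numbers} \label{subsection6.2}

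We prove Theorem \ref{thm3} by the argument of \cite{K2}, using projective bundles whose structure group is a circle. An $n$-manifold with diameter at most one and sectional curvature at least $-1$ has total Betti number at most $C(n)$ \cite{Gromov}. Hence the signature is bounded on ANCO manifolds of a given dimension.

For the converse, given a positive integer $a$, choose a line bundle $L$ on $S^2 \times S^2$ such that $x = c_1(L)$ satisfies $x^2[S^2 \times S^2] = 2a$. For $l \ge 2$, put
\[
Y_l(a) = P(L \oplus L^{-1} \oplus \C^{2l-3}).
\]
This is a simply connected ANCO manifold of dimension $4l$. Its Pontryagin class
\[
\left( 1 + (y+x)^2 \right) \left( 1 + (y-x)^2 \right) (1 + y^2)^{2l-3}
\]
is a polynomial in $x^2$ and $y^2$. We have $x^4 = 0$, and (\ref{6.1}) gives
\[
y^{2l}[Y_l(a)] = x^2 y^{2l-2}[Y_l(a)] = 2a.
\]
Thus all Pontryagin numbers are proportional to $a$, so $[Y_l(a)] = a [Y_l(1)]$ in the rational oriented bordism ring. The number $s_l$ associated to the $l$th power sum of the Pontryagin roots is
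\begin{align} \label{6.2}
s_l(Y_l(a)) & = \left( (y+x)^{2l} + (y-x)^{2l} + (2l-3) y^{2l} \right) [Y_l(a)] \\
& = 2a (2l-1)(2l+1). \notag
\end{align}
By Thom's theorem, any sequence of manifolds of dimensions $4, 8, 12, \ldots$ with nonzero $s$-numbers is a set of polynomial generators of the rational oriented bordism ring \cite[Sections 16-18]{MS}. This applies to $\C P^2, Y_2(1), Y_3(1), \ldots$.

Let $\ell$ be a bounded combination of Pontryagin numbers in dimension $4m$. Consider a monomial in the generators that has a factor $Y_l(1)$. Replacing that factor by $Y_l(a)$ gives another simply connected ANCO manifold and multiplies the value of $\ell$ by $a$. Hence $\ell$ vanishes on every monomial other than $(\C P^2)^m$. The space of bounded combinations therefore has dimension at most one, and it contains the signature. \qed

\begin{example} \label{example2}
The computation (\ref{6.2}) is unchanged if $S^2 \times S^2$ is replaced by $T^4$. For every $l \ge 2$, we obtain ANCO manifolds of dimension $4l$ with fundamental group $\Z^4$ and arbitrarily large Pontryagin numbers. By Chern-Weil theory, their minimal volumes are arbitrarily large. Bundles of this type appear in Januszkiewicz's example of an F-structure of positive rank on a manifold with a nonzero characteristic number; see \cite{CG}.
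\end{example}

\section{An obstruction in dimension four} \label{section7}

It remains to prove Theorem \ref{thm4}. The idea is that two orthonormal parallel self-dual forms produce a third. Products of forms were used in a related way by Kotschick, for metrics on which products of harmonic forms are harmonic \cite{K1}. In our setting the third form only yields a small eigenvalue, and the Euler characteristic is needed to reach a contradiction.

Suppose that the theorem is false. Then there are closed connected oriented four-manifolds $M_i$ with $\diam(M_i) \le 1$, $\chi(M_i) > 0$, $b^+(M_i) = 2$ and $\Rm \ge - \delta_i$, where $\delta_i \rightarrow 0$. All $L^2$-norms will refer to the normalized measure $dm$. In the notation of (\ref{2.2}), put
\[
{\mathcal E}(\omega) = \int_{M_i} \Big( |\nabla \omega|^2 + \sum_\nu (\lambda_\nu + \delta_i) |\Xi_\nu \omega|^2 \Big) dm.
\]
Every term of the integrand is nonnegative. Call a sequence of forms $\omega_i$ on $M_i$ {\em almost parallel} if $\sup |\omega_i|$ is bounded and ${\mathcal E}(\omega_i) \rightarrow 0$.

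\begin{lemma} \label{lem4}
\begin{enumerate}
\item A sequence of $L^2$-normalized eigenforms, whose eigenvalues tend to zero, is almost parallel.
\item If $\omega_i$ is almost parallel then $\int (|d\omega_i|^2 + |d^* \omega_i|^2) \, dm \rightarrow 0$.
\item If $\omega_i$ and $\omega_i'$ are almost parallel then so is $Q(\omega_i, \omega_i')$, for any $SO(4)$-equivariant bilinear operation $Q$ on forms.
\item If $\omega_i$ and $\omega_i'$ are almost parallel then the difference between the function $\langle \omega_i, \omega_i' \rangle$ and its mean tends to zero in $L^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two sides of (\ref{2.2}) differ from ${\mathcal E}(\omega)$ by at most a constant times $\delta_i \int |\omega|^2 \, dm$. This gives (2) and, together with (\ref{2.4}), it gives (1). Both $\nabla$ and $\Xi_\nu$ satisfy the Leibniz rule with respect to $Q$, so
\[
{\mathcal E}(Q(\omega, \omega')) \le C(Q) \left( \sup |\omega'|^2 \, {\mathcal E}(\omega) + \sup |\omega|^2 \, {\mathcal E}(\omega') \right).
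\]
This gives (3). Part (4) follows from (3) and (\ref{2.3}).
\end{proof}

Let $\alpha_i, \beta_i$ be an $L^2$-orthonormal basis of the self-dual harmonic two-forms on $M_i$. Let $\gamma_i = \alpha_i \times \beta_i$ be their cross product in the oriented rank three bundle $\Lambda^+$. All three sequences are almost parallel. By Lemma \ref{lem4}.(4),
\[
|\gamma_i|^2 = |\alpha_i|^2 |\beta_i|^2 - \langle \alpha_i, \beta_i \rangle^2
\]
tends to one in $L^2$.

The form $\gamma_i$ is pointwise orthogonal to $\alpha_i$ and $\beta_i$. Since $b^+ = 2$, it is $L^2$-orthogonal to every self-dual harmonic form. The Hodge Laplacian preserves self-duality, so Lemma \ref{lem4}.(2) shows that its smallest positive eigenvalue on self-dual forms tends to zero. A corresponding eigenform is not coclosed, as a coclosed self-dual form is harmonic. Applying $d^*$ to it and normalizing, we obtain one-forms $\zeta_i$ of unit $L^2$-norm that are eigenforms with the same eigenvalue. They are almost parallel.

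By Lemma \ref{lem4}.(3), the four one-forms
\begin{equation} \label{7.1}
\zeta_i, \qquad \iota_{\zeta_i} \alpha_i, \qquad \iota_{\zeta_i} \beta_i, \qquad \iota_{\zeta_i} \gamma_i
\end{equation}
are almost parallel, where $\iota$ denotes contraction with the dual vector. For self-dual forms $\alpha$ and $\beta$, one has the pointwise identities
\[
\langle \zeta, \iota_\zeta \alpha \rangle = 0, \qquad \langle \iota_\zeta \alpha, \iota_\zeta \beta \rangle = \tfrac12 |\zeta|^2 \langle \alpha, \beta \rangle.
\]
Using Lemma \ref{lem4}.(4), we see that the $L^2$-Gram matrix of the forms (\ref{7.1}) converges to $\operatorname{diag}(1, \frac12, \frac12, \frac12)$. Let $\tau_i$ be the fourth eigenvalue of the Hodge Laplacian on one-forms, counted with multiplicity and including zero. By Lemma \ref{lem4}.(2) and the min-max principle, $\tau_i \rightarrow 0$.

Let $N_i^p$ be the number of eigenvalues in $[0,\tau_i]$ on $p$-forms. We have $N_i^3 = N_i^1 \ge 4$. We claim that $N_i^0 + N_i^2 + N_i^4 \le 8$ for large $i$. Otherwise, along a subsequence there would be nine $L^2$-orthonormal almost parallel forms of even degree. By Lemma \ref{lem4}.(4), their pointwise Gram matrix would be invertible somewhere on $M_i$ for large $i$. This is impossible, since the bundle of even forms has rank eight.

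For each positive eigenvalue, $d + d^*$ is an isomorphism between the even and odd eigenspaces. Hence for large $i$,
\[
\chi(M_i) = \sum_p (-1)^p N_i^p \le 8 - 8 = 0.
\]
This contradiction proves Theorem \ref{thm4}. \qed

\begin{remark} \label{remark1}
The Gram matrix argument also gives the known bounds $b^\pm \le 3$. Applying Theorem \ref{thm4} to both orientations, a simply connected ANCO four-manifold has $b^+, b^- \in \{0,1,3\}$. Every unimodular form with $b^+, b^- \le 1$ is realized by an ANCO manifold, the last missing case being $\C P^2 \# \overline{\C P^2}$. We have not excluded the value three. It would be excluded by the conjecture that simply connected manifolds of almost nonnegative sectional curvature are rationally elliptic; see \cite[Section 5]{Wilking}.
\end{remark}

\end{document}
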